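\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\HC}{\mathscr{C}(K\backslash G/K)}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\supp}{\operatorname{supp}}

\title[Complete Symbols via Chevalley Extension]{Complete Symbols on Noncompact Symmetric Spaces via Chevalley Extension}
\author{Claude}
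\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hans has shown that the spherical multipliers with Weyl-invariant symbols on a noncompact symmetric space $G/K$ are exactly the equivariant H\"ormander pseudodifferential operators whose kernels are Harish-Chandra Schwartz functions away from the diagonal. We give a short proof that treats all ranks and all real orders at once. One direction is a change to Iwasawa coordinates. The other follows from that same computation, by extending Weyl-invariant symbols to $K$-invariant ones and summing a Neumann series asymptotically. The kernel estimates on which the original proof rests become a corollary.
\end{abstract}

\maketitle

\section{Introduction}

A translation-invariant \emph{pseudodifferential operator (PSDO)} on $\R^n$ multiplies Fourier transforms by a symbol. On a Riemannian symmetric space $G/K$ of noncompact type this notion has two generalizations. One may ask that a $G$-equivariant operator be a PSDO in every coordinate chart, which gives the \emph{equivariant H\"ormander PSDOs}. Or one may ask that it multiply Helgason--Fourier transforms by a Weyl-invariant symbol on $\ab^*$, which gives the \emph{equivariant Harish-Chandra PSDOs}. An operator of the second kind has a complete symbol by definition, while for one of the first kind only the principal symbol is independent of the chart.

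DeBello and Higson \cite{DH} related the two points of view at the level of principal symbols. For groups of real rank one, and with vector bundles allowed, they described the norm closure of the properly supported equivariant classical PSDOs of order zero in terms of the tempered dual. For scalar operators of any order, in any rank, the comparison was completed by Hans \cite{Hans}, whose terminology we use. The aim of this paper is a simpler proof of his theorem. Its two directions are Theorems \ref{thm-forward} and \ref{thm-converse} below.

\begin{theorem*}[Hans]
Let $r\in\R$, and let $T:C_c^\infty(G/K)\to C^\infty(G/K)$ be continuous, linear and $G$-equivariant. The following are equivalent.
\begin{enumerate}
\item $T$ is a Harish-Chandra PSDO of order $r$.
\item $T$ is a H\"ormander PSDO of order $r$, and its kernel is Harish-Chandra Schwartz away from the diagonal.
\end{enumerate}
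\end{theorem*}

In \cite{Hans}, the implication $(2)\Rightarrow(1)$ is reduced to negative orders by a parametrix and then proved by a dyadic decomposition of the kernel. The harder implication $(1)\Rightarrow(2)$ is deduced from the following estimates, which we recover as Theorem \ref{thm-estimates}.

\begin{theorem*}[Hans]
Let $n=\dim G/K$. The convolution kernel $k$ of a Harish-Chandra PSDO of order $r$ is smooth off the base point. If $D_1,D_2\in U(\g)$ have degrees $d_1,d_2$, and if $N\ge 0$ and $n+r+d_1+d_2+N>0$, then
\[
|k(D_1;g;D_2)|\le C\,\varphi_0(g)\,|g|^{-n-r-d_1-d_2-N}\qquad(g\notin K).
\]
\end{theorem*}

Hans proves these estimates in ten steps. He decomposes the symbol dyadically, truncates the Abel transform of each piece by Anker's method \cite{Anker90,Anker92}, and estimates the resulting integrals against the Plancherel density. The orders $r\le-\dim\ab$ need a further argument with complex powers of the Laplacian.

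We do not estimate the inverse spherical transform of the symbol. Instead we construct a kernel that is pseudodifferential from the outset, and correct it until it has the required transform. Write $\g=\kk\oplus\p$ for the Cartan decomposition. There are two ingredients.
\begin{itemize}
\item The spherical transform of a compactly supported pseudodifferential kernel agrees, up to one order lower, with the restriction to $\ab$ of its Euclidean Fourier transform on $\p$ (Lemma \ref{lem-slice}). This gives $(2)\Rightarrow(1)$.
\item Every Weyl-invariant symbol on $\ab$ is the restriction of a $K$-invariant symbol on $\p$ of the same order (Lemma \ref{lem-extension}).
\end{itemize}
Together they show that every symbol is the transform of a pseudodifferential kernel up to one order lower. Iteration leaves an error in the Schwartz space, and such an error is the transform of a Schwartz kernel.

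From harmonic analysis on $G/K$ we quote the inversion formula and Harish-Chandra's isomorphism of Schwartz spaces, both of which are also used in \cite{Hans}. The latter is the classical case $r=-\infty$ of the theorem. It accounts for the decay at infinity and plays no part in the analysis of the singularity. From the theory of PSDOs we quote coordinate invariance, asymptotic summation and the Euclidean kernel bounds. No result of \cite{Hans} is used.

The ideas have classical sources. The scheme of the proof is that of Harish-Chandra's theorem that every Weyl-invariant polynomial comes from an invariant differential operator, which combines Chevalley's restriction theorem with an induction on the degree (\cite{HC}; see \cite[Chapter II, \S5]{GGA}). Here the induction runs down to order $-\infty$. The restriction theorem for smooth functions, and the use of the radial Laplacian to prove it, are due to Dadok \cite{Dadok}. We include a full proof, with the bounds needed for symbols. The computation in Lemma \ref{lem-slice} is the one that underlies the Abel transform, and a limit formula of the same kind for classical operators of order zero is in \cite[Section 6]{DH}. Much finer comparisons between $G/K$ and $\p$ were made by Stanton and Tomas \cite{ST} in rank one and by Duistermaat \cite{Duis} in general, but we do not need them. Our contribution is the observation that these soft tools suffice for Hans's theorems.

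\section{Background on Symmetric Spaces}

This section fixes notation and states the facts about $G/K$ that we take from \cite{GGA} and \cite{GASS}.

\subsection{Structure theory and polar coordinates}

Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $\g=\kk\oplus\p$ the Cartan decomposition. Put $X=G/K$, $o=eK$ and $n=\dim X$. Functions on $X$ are also regarded as functions on $G$. The map $Y\mapsto\exp(Y)o$ is a $K$-equivariant diffeomorphism $\p\to X$. We call its inverse $\Log$, and we set $|g|=|\Log(go)|$ for $g\in G$.

Let $\ab\subset\p$ be maximal abelian, with Weyl group $W$, positive roots $\Sigma^+$, root multiplicities $n_\alpha$, positive chamber $\ab^+$, and $\rho=\frac12\sum_{\alpha\in\Sigma^+}n_\alpha\alpha$. We write the Killing form on $\p$ as a dot product and use it to identify $\ab^*$ with $\ab\subset\p$. Let $\n$ be the sum of the positive root spaces. The Iwasawa projection $\boldsymbol H:G\to\ab$ is defined by $g\in K\exp(\boldsymbol H(g))\exp(\n)$.

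Each $K$-orbit in $\p$ meets $\ab$ in exactly one $W$-orbit. Put $w(\lambda)=\prod_{\alpha\in\Sigma^+}(\alpha\cdot\lambda)^{n_\alpha}$ and
\begin{equation}\label{eq-L}
L=w^{-1}\operatorname{div}(w\nabla)=\Delta_\ab+\sum_{\alpha\in\Sigma^+}\frac{n_\alpha}{\alpha\cdot\lambda}\,\partial_\alpha ,
\end{equation}
where $\partial_\alpha$ is the derivative along the vector $\alpha$, and $\Delta_V$ denotes the Laplacian of a Euclidean space $V$. There is a constant $c>0$ such that
\begin{equation}\label{eq-polar}
\int_\p F=c\int_{\ab^+}F\,w,\qquad (\Delta_\p\Phi)|_{\ab^+}=L(\Phi|_{\ab^+})
\end{equation}
for $F\in C_c(\p)^K$ and $\Phi\in C^\infty(\p)^K$. See \cite[Chapter I, Theorem 5.17, and Chapter II, Proposition 3.13]{GGA}.

\subsection{The Helgason--Fourier transform}

For $\lambda\in\ab$, $b\in K$ and $f\in C_c^\infty(X)$, set
\begin{gather*}
e_{\lambda,b}(go)=e^{-(i\lambda+\rho)\cdot\boldsymbol H(g^{-1}b)},\qquad \varphi_\lambda=\int_Ke_{\lambda,b}\,db,\\
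\widetilde f(\lambda,b)=\int_Xf(x)\,e_{\lambda,b}(x)\,dx .
\end{gather*}
The spherical function $\varphi_\lambda$ is $W$-invariant in $\lambda$, and the cocycle identity for $\boldsymbol H$ gives
\begin{equation}\label{eq-mean}
\int_Ke_{\lambda,b}(gb'x)\,db'=e_{\lambda,b}(go)\,\varphi_\lambda(x).
\end{equation}
A continuous function $m$ of polynomial growth on $\ab$ defines the \emph{multiplier operator}
\begin{equation}\label{eq-Tm}
T_mf(x)=\frac1{|W|}\int_{\ab}\int_Km(\lambda)\,\widetilde f(\lambda,b)\,e_{-\lambda,b}(x)\,db\,|\mathbf c(\lambda)|^{-2}\,d\lambda .
\end{equation}
The integral converges absolutely, because $\widetilde f$ decreases rapidly and the Plancherel density $|\mathbf c|^{-2}$ grows polynomially. With the usual normalization of measures, the \emph{inversion formula} \cite[Chapter III, Theorem 1.3]{GASS} says that $T_1f=f$.

\subsection{The Schwartz space and the spherical transform}

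The Harish-Chandra Schwartz space $\HC$ consists of the smooth bi-$K$-invariant functions $k$ on $G$ such that
\[
\sup_{g\in G}\,(1+|g|)^q\,\varphi_0(g)^{-1}\,|k(D_1;g;D_2)|<\infty
\]
for all $q\geq0$ and $D_1,D_2\in U(\g)$. Here $D_1$ acts as a right-invariant and $D_2$ as a left-invariant differential operator. We regard functions on $X$ as distributions by means of the invariant measure, and write $\mathcal E'(X)^K$ for the $K$-invariant distributions of compact support. The \emph{spherical transform} of $k\in\mathcal E'(X)^K+\HC$ is the $W$-invariant function
\[
\HS k(\lambda)=\langle k,\varphi_\lambda\rangle .
\]

\begin{theorem}[Harish-Chandra]\label{thm-HC}
The spherical transform is a topological isomorphism from $\HC$ onto the space $\Sch(\ab)^W$ of $W$-invariant Schwartz functions. The subspace $C_c^\infty(X)^K$ is dense in $\HC$.
\end{theorem}

See \cite[Chapter III, Theorem 1.17 and Lemma 1.21]{GASS} or \cite{Anker91}. For $f\in C_c^\infty(X)$ and $k\in\mathcal D'(X)^K$, write $(f*k)(x)=\int_Gf(g)\,k(g^{-1}x)\,dg$, in the sense of distributions. We recall the convolution theorem.

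\begin{lemma}\label{lem-convolution}
If $k\in\mathcal E'(X)^K+\HC$, then $f*k=T_{\HS k}f$ for all $f\in C_c^\infty(X)$.
\end{lemma}

\begin{proof}
If $k$ has compact support, then $f*k\in C_c^\infty(X)$. By \eqref{eq-mean} and the $K$-invariance of $k$,
\[
\widetilde{f*k}(\lambda,b)=\int_Gf(g)\,\langle k,e_{\lambda,b}(g\,\cdot)\rangle\,dg=\widetilde f(\lambda,b)\,\HS k(\lambda),
\]
and the inversion formula applies. The case $k\in\HC$ follows by density and continuity (Theorem \ref{thm-HC}).
\end{proof}

\section{Background on PSDOs}

This section collects what we need from \cite[Chapter XVIII]{Hor} and \cite[Chapter VI]{Stein}. None of it involves the group $G$.

\subsection{Symbols on Euclidean spaces}

Let $V$ be a Euclidean space. A function $\sigma\in C^\infty(V)$ belongs to $S^r(V)$ if $|\partial^\beta\sigma(\xi)|\le C_\beta(1+|\xi|)^{r-|\beta|}$ for all $\beta$. Thus $\bigcap_rS^r(V)=\Sch(V)$, and the restriction of a symbol to a linear subspace is a symbol of the same order. To match the sign in $\HS$, we define the Fourier transform by $\widehat u(\xi)=\langle u,e^{i\xi\cdot z}\rangle$, where $z$ is the variable of $u$. Its inverse is written $\sigma\mapsto\sigma^\vee$.

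\begin{theorem}\label{thm-Euclid}
Let $r\in\R$.
\begin{enumerate}
\item \textup{\cite[Proposition 18.1.3]{Hor}} Given $\sigma_j\in S^{r-j}(V)$ for $j=0,1,\dots$, there is $\sigma\in S^r(V)$ such that $\sigma-\sum_{j<J}\sigma_j\in S^{r-J}(V)$ for all $J$.
\item \textup{\cite[Chapter VI, \S4, Proposition 1]{Stein}} If $\sigma\in S^r(V)$, then $\sigma^\vee$ is smooth off $0$, and
\[
|\partial^\beta\sigma^\vee(z)|\le C_{\beta,q}\,|z|^{-q}\qquad(z\ne0)
\]
whenever $q>0$ and $q\ge\dim V+r+|\beta|$.
\end{enumerate}
\end{theorem}

The next lemma is the coordinate invariance of the principal symbol, read at a single point.

\begin{lemma}\label{lem-change}
Let $u\in\mathcal E'(V)$ with $\widehat u\in S^r(V)$. Let $\psi$ be a diffeomorphism of $V$ with $\psi(0)=0$ and $d\psi_0=I$, and let $h\in C^\infty(V)$ with $h(0)=1$. Then the function
\[
\xi\longmapsto\langle u,h\,e^{i\xi\cdot\psi}\rangle-\widehat u(\xi)
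\]
belongs to $S^{r-1}(V)$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(V)$ with $\phi(0)=1$. The operator $Pf(z)=\phi(z)\langle u,f(z+\cdot)\rangle$ is the PSDO with symbol $\phi(z)\widehat u(\xi)$, and its kernel has compact support. By the theorems on composition and change of variables \cite[Theorems 18.1.8 and 18.1.17]{Hor}, the operator $f\mapsto\bigl(P(h\,(f\circ\psi))\bigr)\circ\psi^{-1}$ is a PSDO whose symbol at $(0,\xi)$ equals $h(0)\,\widehat u({}^td\psi_0\,\xi)=\widehat u(\xi)$ modulo $S^{r-1}$. Applying this operator to $e^{i\xi\cdot z}$ shows that its symbol at $(0,\xi)$ is $\langle u,h\,e^{i\xi\cdot\psi}\rangle$.
\end{proof}

\subsection{Kernels of H\"ormander PSDOs on manifolds}

A continuous operator $C_c^\infty(M)\to C^\infty(M)$ on a manifold $M$ is a \emph{H\"ormander PSDO of order $r$} if all its localizations to charts are Euclidean PSDOs of order $r$ \cite[Definition 18.1.20]{Hor}. We use the standard description of their kernels.

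Let $Z\subset M$ be a closed submanifold, and call a chart $(z,y)$ \emph{adapted} if $Z$ is given in it by $z=0$. A distribution $u$ is \emph{conormal to $Z$ of order $r$} if it is smooth off $Z$ and each point of $Z$ has an adapted chart and a cutoff $\phi$, supported in the chart and equal to $1$ near the point, with the following property: the Fourier transform $a(y,\xi)$ of $\phi u$ in the variable $z$ is smooth and satisfies
\begin{equation}\label{eq-conormal}
|\partial_y^\gamma\partial_\xi^\beta a(y,\xi)|\le C_{\beta,\gamma}(1+|\xi|)^{r-|\beta|}\quad\text{for all }\beta,\gamma.
\end{equation}
Our order is that of the symbol $a$, without H\"ormander's dimensional shift.

\begin{theorem}[{\cite[Section 18.2]{Hor}}]\label{thm-conormal}
If $u$ is conormal to $Z$ of order $r$, then \eqref{eq-conormal} holds for every adapted chart and every smooth $\phi$ compactly supported in it. A continuous operator $C_c^\infty(M)\to C^\infty(M)$ is a H\"ormander PSDO of order $r$ if and only if its Schwartz kernel is conormal of order $r$ to the diagonal of $M\times M$.
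\end{theorem}

In particular, conormality is preserved by diffeomorphisms and by multiplication with smooth functions. Also, $u\in\mathcal E'(V)$ is conormal to $\{0\}$ of order $r$ exactly when $\widehat u\in S^r(V)$.

\section{From H\"ormander PSDOs to Harish-Chandra Symbols}

In this section we express condition (2) of the main theorem in terms of convolution kernels, and compute the spherical transform of such a kernel to leading order.

\subsection{Equivariant kernels}

Every continuous equivariant linear operator $T:C_c^\infty(X)\to C^\infty(X)$ has the form $Tf=f*k$ for a unique $k\in\mathcal D'(X)^K$, its \emph{equivariant kernel}. As a bi-$K$-invariant distribution on $G$, it is the image of $f\mapsto Tf(o)$ under $g\mapsto g^{-1}$. As in \cite{Hans}, we say that $k$ is \emph{Harish-Chandra Schwartz away from the diagonal} if $(1-\chi)k\in\HC$ for some $\chi\in C_c^\infty(X)^K$. This holds in particular when $T$ is properly supported.

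\begin{definition}
For $k\in\mathcal E'(X)$, let $\widehat k(\xi)=\langle k,e^{i\xi\cdot\Log}\rangle$, $\xi\in\p$, be the Fourier transform of the push-forward $\Log_*k$. Put
\[
\KK_c^r=\{k\in\mathcal E'(X)^K:\widehat k\in S^r(\p)\},\qquad \KK^r=\KK^r_c+\HC .
\]
\end{definition}

\begin{lemma}\label{lem-kernels}
Let $k\in\mathcal D'(X)^K$. Then $k\in\KK^r$ if and only if $f\mapsto f*k$ is a H\"ormander PSDO of order $r$ and $k$ is Harish-Chandra Schwartz away from the diagonal.
\end{lemma}

\begin{proof}
The Schwartz kernel of the operator is the pull-back of $k\otimes1$ under the diffeomorphism
\[
(x,y)\longmapsto\bigl(\exp(-\Log y)\,x,\ y\bigr)
\]
of $X\times X$, which carries the diagonal onto $\{o\}\times X$. By Theorem \ref{thm-conormal}, used with product charts and product cutoffs, the operator is a PSDO of order $r$ if and only if $k$ is conormal to $\{o\}$ of order $r$.

If $k$ is conormal of order $r$ and $(1-\chi)k\in\HC$, then $\chi k\in\KK_c^r$, so $k\in\KK^r$. Conversely, every $k\in\KK^r$ is conormal of order $r$, and $(1-\chi)k\in\HC$ for any $\chi\in C_c^\infty(X)^K$ equal to $1$ near $o$.
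\end{proof}

\subsection{The spherical transform in Iwasawa coordinates}

A \emph{Harish-Chandra symbol of order $r$} is an element of $S^r(\ab)^W$. Both directions of the main theorem rest on the following comparison.

\begin{lemma}\label{lem-slice}
If $k\in\KK_c^r$, then $\HS k-\widehat k|_\ab\in S^{r-1}(\ab)$. In particular, $\HS k\in S^r(\ab)^W$.
\end{lemma}

\begin{proof}
Let $\pi:\g\to\p$ be the projection along $\kk$. By the Iwasawa decompositions of $G$ and $\g$, the formula
\[
\kappa\bigl(\exp(Z)\exp(H)\,o\bigr)=\pi(Z)+H\qquad(Z\in\n,\ H\in\ab)
\]
defines a diffeomorphism $\kappa:X\to\p$. Both $\kappa$ and $\Log$ vanish at $o$, and both have as differential there the map $\g/\kk\to\p$ induced by $\pi$.

The space $\ab$ is Killing-orthogonal to $\n$ and to $\kk$, hence to $\pi(\n)$. Moreover $\boldsymbol H(g^{-1})=-H$ for $g=\exp(Z)\exp(H)$. So, with $1$ denoting the identity of $K$, we have $e_{\lambda,1}=e^{(i\lambda+\rho)\cdot\kappa}$ for $\lambda\in\ab$. Since $k$ is $K$-invariant and $\varphi_\lambda$ is the $K$-average of $e_{\lambda,1}$,
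\[
\HS k(\lambda)=\langle k,\ e^{\rho\cdot\kappa}\,e^{i\lambda\cdot\kappa}\rangle .
\]
Now apply Lemma \ref{lem-change} with $u=\Log_*k$, $\psi=\kappa\circ\Log^{-1}$ and $h=e^{\rho\cdot\psi}$, and restrict from $\p$ to $\ab$.
\end{proof}

\begin{theorem}\label{thm-forward}
Let $T$ be an equivariant H\"ormander PSDO of order $r$ on $X$ whose equivariant kernel $k$ is Harish-Chandra Schwartz away from the diagonal. Then $T=T_m$ with $m=\HS k\in S^r(\ab)^W$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-kernels} gives $k\in\KK^r$. Hence $\HS k\in S^r(\ab)^W$ by Lemma \ref{lem-slice} and Theorem \ref{thm-HC}, and $T=T_{\HS k}$ by Lemma \ref{lem-convolution}.
\end{proof}

\section{From Harish-Chandra Symbols to H\"ormander PSDOs}

We have seen that $\HS$ maps $\KK^r$ into $S^r(\ab)^W$. It remains to show that it is onto. We state this first, draw its consequences, and then give the proof.

\subsection{The surjectivity theorem and its consequences}

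An \emph{equivariant Harish-Chandra PSDO of order $r$} is an operator $T_m$ as in \eqref{eq-Tm} with $m\in S^r(\ab)^W$.

\begin{theorem}\label{thm-onto}
For every $r\in\R$ and $m\in S^r(\ab)^W$ there is $k\in\KK^r$ with $\HS k=m$.
\end{theorem}

By Lemma \ref{lem-convolution}, this $k$ is the equivariant kernel of $T_m$. So Lemma \ref{lem-kernels} gives the converse of Theorem \ref{thm-forward}.

\begin{theorem}\label{thm-converse}
If $m\in S^r(\ab)^W$, then $T_m$ is an equivariant H\"ormander PSDO of order $r$, and its equivariant kernel is Harish-Chandra Schwartz away from the diagonal.\qed
\end{theorem}

The kernel estimates now reduce to the Euclidean ones.

\begin{theorem}\label{thm-estimates}
Let $m\in S^r(\ab)^W$. The equivariant kernel $k$ of $T_m$ is smooth off $o$. Let $D_1,D_2\in U(\g)$ have degrees $d_1,d_2$, let $N\ge0$, and suppose that $q=n+r+d_1+d_2+N$ is positive. Then there is a constant $C$ such that
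\[
|k(D_1;g;D_2)|\le C\,\varphi_0(g)\,|g|^{-q}\qquad(g\in G,\ g\notin K).
\]
\end{theorem}

\begin{proof}
Write $k=k_0+k_\infty$ with $k_0\in\KK_c^r$ and $k_\infty\in\HC$. The estimate for $k_\infty$ holds by the definition of $\HC$, as $q>0$. Put $u=\Log_*k_0$, so that $\widehat u\in S^r(\p)$. Off $o$, the distribution $k_0$ is the smooth function $u\circ\Log$ times a Jacobian that is smooth on all of $X$. Since $k_0$ has compact support in $G$, the chain rule and Theorem \ref{thm-Euclid}(2) give
\[
|k_0(D_1;g;D_2)|\le C'\sum_{|\beta|\le d_1+d_2}|(\partial^\beta u)(\Log(go))|\le C''\,|g|^{-q}.
\]
Finally, the positive continuous function $\varphi_0$ is bounded below on $\supp k_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-onto}}

There are three steps. Fix a radial function $\chi\in C_c^\infty(\p)$ that is supported in the ball of radius $2$ and equals $1$ near the closed unit ball.

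\medskip
\textbf{Step 1: (Extending symbols from $\ab$ to $\p$)}
A $W$-invariant function $f$ on $\ab$ has a unique $K$-invariant extension $Ef$ to $\p$. If $f$ is continuous then so is $Ef$, because the action map $K\times\ab\to\p$ is a proper surjection, hence a quotient map. The following is Dadok's theorem \cite{Dadok} in a form suited to symbols.

\begin{lemma}\label{lem-extension}
For every $s\in\R$, the map $E$ sends $S^s(\ab)^W$ into $S^s(\p)^K$.
\end{lemma}

\begin{proof}
First let $f\in C^\infty(\ab)^W$ be supported in $\{|\lambda|\le2\}$. For each root $\alpha$, reflection invariance makes $\partial_\alpha f$ vanish on $\alpha^\perp$, so
\[
\frac{\partial_\alpha f(\lambda)}{\alpha\cdot\lambda}=\frac1{|\alpha|^2}\int_0^1(\partial_\alpha^2f)\Bigl(\lambda-t\,\frac{\alpha\cdot\lambda}{|\alpha|^2}\,\alpha\Bigr)\,dt .
\]
Hence the $W$-invariant function $Lf$, defined off the root hyperplanes by \eqref{eq-L}, extends smoothly to $\ab$. It satisfies $\supp Lf\subset\supp f$ and $\|Lf\|_{C^j}\le C_j\|f\|_{C^{j+2}}$ for all $j$.

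For $\Phi\in C_c^\infty(\p)^K$, the formulas \eqref{eq-polar} and Green's formula give
\[
\int_\p(Ef)\,\Delta_\p\Phi=c\int_{\ab^+}f\,(L\Phi)\,w=c\int_{\ab^+}(Lf)\,\Phi\,w=\int_\p(ELf)\,\Phi .
\]
There are no boundary terms, because $w$ vanishes on the walls of $\ab^+$. A $K$-invariant distribution is determined by its values on $K$-invariant test functions, so $\Delta_\p Ef=ELf$ as distributions. Iterating this identity, we get
\[
\|(1-\Delta_\p)^jEf\|_{L^2(\p)}=\|E(1-L)^jf\|_{L^2(\p)}\le C_j'\,\|f\|_{C^{2j}} .
\]
By the Sobolev embedding theorem, $Ef$ is smooth and
\begin{equation}\label{eq-E-bound}
\|Ef\|_{C^l}\le C_{j,l}\,\|f\|_{C^{2j}}\qquad\text{whenever }2j>l+n/2 .
\end{equation}

Now let $m\in S^s(\ab)^W$. Taking $f=\chi m$ shows that $Em$ is smooth near the closed unit ball. Next choose $\eta\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. For each $j$, the functions
\[
f_t(\lambda)=t^{-s}\,\eta(|\lambda|)\,m(t\lambda)\qquad(t\ge1)
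\]
are bounded in $C^j$ uniformly in $t$. Near the unit sphere of $\p$ we have $Ef_t(\xi)=t^{-s}(Em)(t\xi)$. So \eqref{eq-E-bound} shows that $Em$ is smooth near the sphere of radius $t$, and that $|\partial^\beta Em|\le C_\beta\,t^{s-|\beta|}$ on that sphere, with $C_\beta$ independent of $t\ge1$.
\end{proof}

\textbf{Step 2: (Solving to leading order)}
For $m\in S^s(\ab)^W$, define $Qm\in\mathcal E'(X)^K$ by
\[
\Log_*(Qm)=\chi\,(Em)^\vee .
\]
By Lemma \ref{lem-extension} and Theorem \ref{thm-Euclid}(2), the function $(1-\chi)(Em)^\vee$ is Schwartz. Therefore $\widehat{Qm}-Em\in\Sch(\p)$, and $Qm\in\KK_c^s$. As $(Em)|_\ab=m$, Lemma \ref{lem-slice} yields
\[
Rm:=m-\HS Qm\in S^{s-1}(\ab)^W .
\]
The linear maps $Q$ and $R$ do not depend on $s$. Thus $\HS Q=I-R$ on $\bigcup_sS^s(\ab)^W$, and $R$ lowers the order by one.

\medskip
\textbf{Step 3: (Removing the error)}
Let $m\in S^r(\ab)^W$, so that $R^jm\in S^{r-j}(\ab)^W$. Theorem \ref{thm-Euclid}(1), followed by averaging over $W$, provides $m'\in S^r(\ab)^W$ such that
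\[
m'_J:=m'-\sum_{j<J}R^jm\in S^{r-J}(\ab)^W\qquad\text{for all }J .
\]
The sum telescopes when we apply $\HS Q=I-R$, and we obtain
\[
m-\HS Qm'=R^Jm-(I-R)m'_J\in S^{r-J}(\ab)^W\qquad\text{for all }J .
\]
So $m-\HS Qm'\in\Sch(\ab)^W$. By Theorem \ref{thm-HC} it equals $\HS k_\infty$ for some $k_\infty\in\HC$. Then $k=Qm'+k_\infty$ lies in $\KK^r$ and satisfies $\HS k=m$.\qed

\begin{thebibliography}{Ank92}

\bibitem[Ank90]{Anker90}
J.-Ph. Anker, \emph{$L_p$ Fourier multipliers on Riemannian symmetric spaces of the noncompact type}, Ann. of Math. (2) \textbf{132} (1990), 597--628.

\bibitem[Ank91]{Anker91}
J.-Ph. Anker, \emph{The spherical Fourier transform of rapidly decreasing functions. A simple proof of a characterization due to Harish-Chandra, Helgason, Trombi, and Varadarajan}, J. Funct. Anal. \textbf{96} (1991), 331--349.

\bibitem[Ank92]{Anker92}
J.-Ph. Anker, \emph{Sharp estimates for some functions of the Laplacian on noncompact symmetric spaces}, Duke Math. J. \textbf{65} (1992), 257--297.

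\bibitem[Dad82]{Dadok}
J. Dadok, \emph{On the $C^\infty$ Chevalley's theorem}, Adv. Math. \textbf{44} (1982), 121--131.

\bibitem[DH25]{DH}
P. DeBello and N. Higson, \emph{Pseudodifferential operators and the Connes--Kasparov isomorphism}, arXiv:2502.14985 (2025).

\bibitem[Dui84]{Duis}
J. J. Duistermaat, \emph{On the similarity between the Iwasawa projection and the diagonal part}, M\'em. Soc. Math. France (N.S.) \textbf{15} (1984), 129--138.

\bibitem[Han26]{Hans}
S. Hans, \emph{Complete symbols of equivariant pseudodifferential operators on noncompact symmetric spaces}, arXiv:2608.20313 (2026).

\bibitem[HC58]{HC}
Harish-Chandra, \emph{Spherical functions on a semisimple Lie group. I, II}, Amer. J. Math. \textbf{80} (1958), 241--310 and 553--613.

\bibitem[Hel00]{GGA}
S. Helgason, \emph{Groups and Geometric Analysis}, Math. Surveys Monogr. 83, Amer. Math. Soc., 2000.

\bibitem[Hel08]{GASS}
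S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Math. Surveys Monogr. 39, Amer. Math. Soc., 2008.

\bibitem[H\"or85]{Hor}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Grundlehren Math. Wiss. 274, Springer, 1985.

\bibitem[ST78]{ST}
R. J. Stanton and P. A. Tomas, \emph{Expansions for spherical functions on noncompact symmetric spaces}, Acta Math. \textbf{140} (1978), 251--276.

\bibitem[Ste93]{Stein}
E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
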